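# Piecewise contractions without injectivity: linear complexity and affine models of every slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pires proved that the codings of an injective piecewise contraction are, up to a finite prefix, periodic or codings of an interval exchange. In particular they have linear complexity. We remove the hypothesis of global injectivity. Every coding of an interval map with $n$ monotone $1$-Lipschitz branches has fewer than $4n^2k$ factors of length $k$, and this is optimal up to an absolute constant. The bound applies to all interval translation maps, for which the general bound previously known was polynomial. If the branches are strictly monotone, then for every $\lambda\in(0,1]$ a single map with slopes $\pm\lambda$ and at most $n$ branches reproduces all aperiodic codings, up to finite prefixes.

## 1. Introduction

Let $I$ be a bounded interval, partitioned into nondegenerate intervals $I_1<\dots<I_n$. Call $f:I\to I$ an **$n$-map** if each branch $f|_{I_i}$ is monotone and $1$-Lipschitz. The images of different branches may overlap arbitrarily. We call $f$

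- **strict** if every branch is strictly monotone;
- **$\lambda$-affine**, for $0<\lambda\le1$, if $f(x)=\sigma_i\lambda x+\beta_i$ on $I_i$, with $\sigma_i=\pm1$.

The $1$-affine maps are the interval translation maps with flips. An **ITM** is a $1$-affine map with all $\sigma_i=1$ and all $I_i$ of the form $[c,c')$.

A piecewise contraction of $n$ intervals (**$n$-PC**) is a map whose $n$ branches have Lipschitz constant less than $1$. Every $n$-PC with injective branches is a strict $n$-map.

The **coding** of $x$ is the word $\theta_f(x)=\theta_0\theta_1\cdots$ defined by $f^j(x)\in I_{\theta_j}$. We write $p_\theta(k)$ for the number of factors of $\theta$ of length $k$. A **tail** of $\theta$ is obtained by deleting a finite prefix. **Aperiodic** means not ultimately periodic.

### Previous results

*Injective maps.* Pires [P1, Theorem 1.1 in the present numbering of his main results] proved that for each injective $n$-PC there is an exchange of at most $n$ intervals, possibly with flips, that realizes a tail of every aperiodic coding, up to renaming letters. Conversely, he realized the codings of transitive interval exchanges by injective $\frac12$-affine maps. For injective $n$-PCs, $p_\theta$ is eventually affine with slope at most $n-1$. This is due to Catsigeras, Guiraud and Meyroneinc [CGM] under a separation property; see also [P1].

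*Non-injective maps.* Calderón, Catsigeras and Guiraud [CCG] decomposed the attractor of a piecewise contraction with injective branches into finitely many minimal components. Boshernitzan and Kornfeld [BK] gave a polynomial complexity bound for ITMs. Buzzi and Hubert [BH] showed that piecewise monotone maps without periodic points are modelled by interval translation maps with flips, and obtained polynomial complexity bounds.

Linear complexity is known for special families, notably that of Bruin and Troubetzkoy [BT]. For general ITMs, the polynomial bound is the one recorded in [LNSV, §4.2], and I know of no better one.

### New results

**Theorem 1 (linear complexity).** *Let $f$ be an $n$-map and $k\ge1$.*

*(a) Every coding $\theta$ of $f$ satisfies*
$$p_\theta(k)\le(4n^2-1)(k-1)+2n<4n^2k.$$

*(b) If $f$ is an ITM, the same bound holds for the total number of words of length $k$ occurring in the codings of all points of the attractor $\bigcap_j f^j(I)$.*

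There is no hypothesis on periodic orbits, connections or arithmetic, and no orbit is excluded in (a).

**Theorem 2 (models of every slope).** *Let $f$ be a strict $n$-map with at least one aperiodic coding, and let $\lambda\in(0,1]$. There are a $\lambda$-affine map $g:[0,1]\to[0,1]$ and a nondecreasing map $h:I\to[0,1]$ with the following properties. The branches of $g$ are labelled by a subset of $\{1,\dots,n\}$ and have the same order and orientations as the corresponding branches of $f$. Moreover:*

*(a) If $\theta_f(x)$ is aperiodic, then $\theta_f(f^k(x))=\theta_g(h(f^k(x)))$ for all large $k$.*

*(b) Every $g$-orbit that avoids the endpoints of the partition of $g$ has an aperiodic coding.*

*(c) If $f$ is injective, then $g$ is injective off these endpoints.*

For injective $f$ and $\lambda=1$, the map $g$ is an interval exchange up to its values at the endpoints. This recovers the main theorem of [P1].

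In general, Theorem 2 gives a dictionary in both directions. Up to finite prefixes and renaming letters, the following classes of maps with at most $n$ branches have **the same aperiodic codings**:

- piecewise contractions with injective branches;
- interval translation maps with flips;
- $\lambda$-affine maps, for any one fixed $\lambda\in(0,1)$.

The case $\lambda=1$ of Theorem 2 is close to [BH]. Its main new content is the case $\lambda<1$ with overlapping branches.

**Theorem 3 (sharpness).** *Let $n\ge4$, $q=\lfloor n/2\rfloor-1$, $k\ge3q$ and $\lambda\in(0,1]$. Some $\lambda$-affine map with at most $n$ branches has an aperiodic coding in which every tail contains at least $q^2\lfloor k/3\rfloor$ factors of length $k$.*

So the order $n^2k$ in Theorem 1 cannot be lowered as a bound uniform in the map and in $k$. The example depends on $k$; I do not determine the best bound for $\limsup_k p_\theta(k)/k$.

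Theorem 3 also shows that interval exchanges no longer suffice as models. An aperiodic coding of an exchange of at most $n$ intervals has a tail whose orbit avoids the endpoints, and that tail has at most $(n-1)k+1$ factors of length $k$. For $n=16$ and $k=21$ this is $316$, whereas Theorem 3 gives $343$.

Section 5 also shows that monotonicity of the branches cannot be dropped. Finally, we obtain an arithmetic consequence. Related results for injective maps appear in [LN, P1, P2].

**Corollary 4.** *Let $b\ge2$ be an integer, and let $f$ be a $\frac1b$-affine map with rational intercepts $\beta_i$ and algebraic partition endpoints. Then every coding of $f$ is ultimately periodic.*

*Sources of the methods.* Section 2 uses Hofbauer's Markov diagram [H], written in terms of words. The key point is that this diagram has no cycles for an $n$-map, and that this forces linear complexity. Section 3 is a symbolic version, valid for nonexpanding maps, of ideas from [CGM, CCG]. Section 4 adapts the constant-slope construction of Parry [Pa] and Milnor–Thurston [MT] to slopes at most $1$.

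## 2. Proof of Theorem 1(a)

Write $\xi[s,t)=\xi_s\cdots\xi_{t-1}$, and let $S$ be the shift. For a nonempty finite word $w$ put
$$I_w=\{x: f^j(x)\in I_{w_j}\text{ for }0\le j<|w|\},\qquad A_w=f^{|w|}(I_w).$$
Both sets are intervals, since the branches are monotone and continuous. For a letter $a$,
$$A_{wa}=f(A_w\cap I_a),\qquad f(I_{aw})=f(I_a)\cap I_w. \tag{1}$$

Call $w$ **admissible** if $I_w\ne\emptyset$. Factors of admissible words are admissible. An infinite word is admissible if all its prefixes are.

Call an admissible word $w$ **extremal** if $I_w$ is an initial or a final segment of $I_{w_0}$. Letters are extremal, and nonempty prefixes of extremal words are extremal.

For each $i$, the leftmost nonempty cylinders of lengths $1,2,\dots$ inside $I_i$ are nested, so they define an admissible infinite word. The same holds for the rightmost cylinders. We call these at most $2n$ words the **kneading sequences**. The extremal words are exactly their nonempty prefixes, so there are at most $2n$ extremal words of each length.

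For an admissible word $w$, let $w^*$ be its longest extremal suffix.

**Lemma 5.** *We have $A_w=A_{w^*}$. If $A_w\subset I_a$, then $(wa)^*=w^*a$.*

*Proof.* Suppose that $av$ is admissible and not extremal, where $a$ is a letter. Then $I_a$ contains points $x,x'$ outside $I_{av}$ and on opposite sides of it. The points $f(x),f(x')$ are not in $I_v$, and by monotonicity some point of $I_v$ lies between them. Hence the whole interval $I_v$ lies between them, and $I_v\subset f(I_a)$ by continuity.

By (1), $f(I_{av})=I_v$, so $A_{av}=A_v$. Deleting the first letters of $w$ one at a time gives $A_w=A_{w^*}$.

If $A_w\subset I_a$, then $A_{w^*}\subset I_a$. Thus $I_{w^*a}=I_{w^*}$, and $w^*a$ is extremal. No longer suffix of $wa$ is extremal, because deleting its last letter would give an extremal suffix of $w$ longer than $w^*$. ∎

**Lemma 6.** *If $\xi$ is an admissible infinite word, the words $\xi[0,t)^*$, $t\ge1$, are pairwise distinct.*

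*Proof.* Define the *size* of a nonempty interval $J$ to be the pair
$$(\text{length of }J,\ \text{number of endpoints of }J\text{ that belong to }J),$$
where a point has size $(0,2)$. Order sizes lexicographically.

A proper subinterval has strictly smaller size. A branch of $f$ does not increase size: either it decreases the length of $J$, or it is an isometry on $J$. By (1), the size of $A_{wa}$ is therefore at most that of $A_w$, and it is strictly smaller unless $A_w\subset I_a$.

Suppose that $\xi[0,s)^*=\xi[0,t)^*$ with $s<t$. By Lemma 5, $A_{\xi[0,s)}=A_{\xi[0,t)}$. So the size does not drop between times $s$ and $t$, and $A_{\xi[0,j)}\subset I_{\xi_j}$ for $s\le j<t$. Lemma 5 now gives
$$\xi[0,t)^*=\xi[0,s)^*\,\xi[s,t),$$
which is longer than $\xi[0,s)^*$. This is a contradiction. ∎

*Proof of Theorem 1(a).* Fix $k$. In an admissible infinite word $\xi$, call the occurrence $\xi[t-k,t)$, where $t\ge k$, **exceptional** if $|\xi[0,t)^*|<k$.

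There are at most $2n(k-1)$ extremal words of length less than $k$. By Lemma 6, at most $2n(k-1)$ times $t\ge1$ satisfy $|\xi[0,t)^*|<k$. The times $1,\dots,k-1$ are among them. Therefore
$$\xi\text{ has at most }(2n-1)(k-1)\text{ exceptional occurrences.} \tag{2}$$
If the occurrence $\xi[t-k,t)$ is not exceptional, then this word is a suffix of an extremal word of length at most $t$.

Let $\mathcal K_k$ be the set of factors of length $k$ of the kneading sequences. For $v\in\mathcal K_k$, choose a shortest extremal word $e$ having $v$ as a suffix. At most $2n$ words $v$ have $|e|=k$.

Otherwise $e=K[0,t+1)$ for a kneading sequence $K$ and some $t\ge k$. Then $v=(SK)[t-k,t)$, and this occurrence in $SK$ is exceptional, by minimality of $|e|$. Applying (2) to each of the at most $2n$ words $SK$ gives
$$\#\mathcal K_k\le 2n+2n(2n-1)(k-1). \tag{3}$$

Finally, a factor of $\theta$ of length $k$ either belongs to $\mathcal K_k$ or has an exceptional occurrence in $\theta$. Adding the bounds (2) and (3) proves the claim. ∎

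## 3. Minimal sets

In Sections 3 and 4, $f$ is a strict $n$-map. Let $D$ be the set of endpoints of the $I_i$. A point is **regular** if its orbit avoids $D$. Since $f$ is finite-to-one, all but countably many points are regular. Put
$$J_w=\{x:f^j(x)\in\operatorname{int}I_{w_j}\text{ for }0\le j<|w|\},\qquad B_w=f^{|w|}(J_w).$$
These are open intervals, and $f^{|w|}:J_w\to B_w$ is a homeomorphism. For each $k$, the intervals $J_w$ with $|w|=k$ are disjoint and cover all but finitely many points of $I$.

Let $L=\{w:J_w\neq\emptyset\}$. This set is closed under taking factors. Let $Y$ be the one-sided subshift of infinite words whose prefixes all lie in $L$. It contains the codings of the regular points. For a subshift $X$, write $L(X)$ for its set of factors and $L_k(X)$ for those of length $k$.

By Lemma 6, every $\xi\in Y$ contains arbitrarily long prefixes of some kneading sequence. Hence **every minimal subset of $Y$ contains a kneading sequence**. Distinct minimal sets are disjoint, so there are finitely many of them, say $X_1,\dots,X_r$.

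**Lemma 7.** *Let $X\subset Y$ be minimal and $N\ge1$. There is $u\in L(X)$, with $|u|\ge N$, such that whenever $uv\in L$, all factors of $uv$ of length $N$ belong to $L(X)$. If $X$ is finite, $u$ can be chosen so that all points of $J_u$ have a periodic coding.*

*Proof.* It suffices to find $u$ without the length condition, since we may then extend it to the right within $L(X)$.

*Suppose that $X$ is finite.* It is the orbit of a periodic word $w^\infty$. Replacing $w$ by $ww$, we may assume that $\phi=f^{|w|}|_{J_w}$ is increasing.

Suppose that $\phi(y)\ge\sup J_w$ for some $y\in J_w$, and put $\delta=\phi(y)-y>0$. The function $\phi(x)-x$ is nonincreasing. So points $x\le y$ of $J_w$ advance by at least $\delta$, and points $x\ge y$ leave $J_w$ at once. This contradicts the fact that $w^j\in L$ for all $j$. The case $\phi(y)\le\inf J_w$ is symmetric. Thus $\phi(J_w)\subset J_w$, and $u=w$ works.

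*Suppose that $X$ is infinite.* Then $X$ is uncountable and contains no ultimately periodic word. If $\xi\in X$ and $\bigcap_kJ_{\xi[0,k)}=\emptyset$, these nested intervals eventually share an endpoint. That endpoint, together with its side, determines $\xi$, so there are only countably many such $\xi$. Hence some regular point $x$ has its coding in $X$. The points $x_j=f^j(x)$ have pairwise distinct codings.

Let $E$ be the finite set of endpoints of the nonempty $J_w$ with $|w|=N$. Regular points are not in $E$. Choose $\varepsilon>0$ smaller than the distance between any two points of $E$, and so small that the following holds: if $(x_j)$ meets a one-sided $\varepsilon$-neighbourhood of some $e\in E$, then it accumulates at $e$ from that side. Put
$$V=\bigcup\{[x_i,x_j]:0<x_j-x_i<\varepsilon\}.$$

Let $y\in V\setminus E$, and choose such an interval $[x_i,x_j]$ containing $y$. If it contains a point $e\in E$, the orbit accumulates at $e$ from both sides. We can then replace one endpoint by an orbit point between $y$ and $e$. So we may assume that $[x_i,x_j]$ misses $E$. It follows that $[x_i,x_j]\subset J_w$ for some $w\in L_N(X)$. Since the branches are monotone and $1$-Lipschitz, it also follows that $f(y)\in V$.

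Consequently, for a regular point of $V$, all factors of length $N$ of its coding belong to $L(X)$.

Choose orbit points $x_a<x_b<x_c$ with $x_c-x_a<\varepsilon$. Let $u$ be a prefix of the coding of $x_b$ that is not a prefix of the other two codings. Then $J_u\subset(x_a,x_c)\subset V$. If $uv\in L$, then $J_{uv}$ contains a regular point of $V$, which proves the lemma. ∎

**Lemma 8.** *There is $M$ such that each word of $L$ of length at least $M$ can be given a type $s\in\{1,\dots,r\}$ with the following properties.*

1. *A word has the same type as each of its factors of length at least $M$. Words of $L(X_s)$ of length at least $M$ have type $s$.*
2. *For each $u\in L(X_s)$, all sufficiently long words of type $s$ contain $u$.*
3. *For each $N$, all sufficiently long words of type $s$ end with a word of $L_N(X_s)$.*

*Proof.* Choose $N_0$ such that the sets $L_{N_0}(X_s)$ are pairwise disjoint. Let $u_s$ be given by Lemma 7 for $X_s$ and $N_0$. No word of $L$ contains both $u_s$ and $u_t$ with $s\ne t$: apply Lemma 7 to whichever starts first.

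Every $\xi\in Y$ contains some $u_s$, because its orbit closure contains a minimal set. By König's lemma, there is $M$ such that every word of $L$ of length $M$ contains some $u_s$. Give a word type $s$ if it contains $u_s$. Property 1 follows.

If property 2 fails, König's lemma gives $\xi\in Y$ that avoids $u$ and whose long factors all have type $s$. By property 1, any minimal set in the orbit closure of $\xi$ must be $X_s$. Then $\xi$ contains $u$, a contradiction.

Property 3 follows by applying property 2 to the word that Lemma 7 provides for $X_s$ and $N$. ∎

*Proof of Theorem 1(b).* For an ITM, every nonempty $I_w$ has the form $[c,c')$, so every admissible word belongs to $L$. A word $v$ of length $k$ occurring in the coding of a point of $\bigcap_jf^j(I)$ is a suffix of arbitrarily long admissible words. By Lemma 8(3), $v\in L(X_s)$ for some $s$. Since $X_s$ is minimal and contains a kneading sequence, $v\in\mathcal K_k$. Now apply (3). ∎

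## 4. Proof of Theorem 2

We construct a finitely additive measure that every branch multiplies by $\lambda$. It is a limit of weighted sums over backward orbits. The weights $\lambda^{-j}$ grow when $\lambda<1$, so we need points whose backward trees are deep but finite.

For $z\in I$, let $W(z)$ consist of the empty word and all $w\in L$ with $z\in B_w$. This set is closed under taking suffixes.

**Lemma 9.** *Suppose that $X_s$ is infinite and $j\ge M$. There is $z\in I$ such that $W(z)$ is finite, contains a word of length $j$, and all its words of length at least $M$ have type $s$.*

*Proof.* Put $U_j=\bigcup_{w\in L_j(X_s)}B_w$. Since $B_{aw}\subset B_w$ and $B_{wa}=f(B_w\cap J_a)$, we have
$$U_{j+1}\subset U_j,\qquad U_{j+1}\subset f(U_j\setminus D).$$

We claim that $U_{j+1}\ne U_j$. Suppose that both equal $U$. This set is a finite union of open intervals; let $q$ be its number of components. As $X_s$ is infinite, some $w\in L_j(X_s)$ has two different right extensions in $L(X_s)$. The interval $B_w$ then contains a point of $D$. So $U\setminus D$ has components $C_1,\dots,C_{q'}$ with $q'>q$.

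The nonempty open intervals $f(C_i)$ cover $U$, and their total length is at most the Lebesgue measure of $U$. They are therefore pairwise disjoint, and each of them meets $U$. But each component of $U$ is connected, so it lies in a single $f(C_i)$. This gives $q'\le q$, a contradiction.

Choose $z\in U_j\setminus U_{j+1}$, and $w\in L_j(X_s)$ with $z\in B_w$. Let $v\in W(z)$ with $|v|\ge M$. The nonempty open set $B_v\cap B_w$ contains a regular point. If $p$ is the prefix of length $M$ of its coding, then $vp,wp\in L$. By Lemma 8(1), the words $v$, $p$ and $w$ have the same type, namely $s$.

If $v$ were sufficiently long, Lemma 8(3) would give $B_v\subset U_{j+1}$, contrary to the choice of $z$. So $W(z)$ is finite. ∎

**Lemma 10.** *Suppose that $X_s$ is infinite and $0<\lambda\le1$. There is a finitely additive probability $m_s$, defined on all subsets of $I$, such that:*

1. *$m_s(f(E))=\lambda\,m_s(E)$ for every letter $a$ and every $E\subset J_a$;*
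2. *for every $k\ge M$, the intervals $J_w$ with $w$ of length $k$ and type $s$ have total mass $1$;*
3. *$m_s(J_u)>0$ for every $u\in L(X_s)$.*

*Proof.* Take $z$ as in Lemma 9 for a given $j$. For nonempty $w\in W(z)$, let $z_w$ be the unique point of $J_w$ with $f^{|w|}(z_w)=z$. For the empty word put $z_w=z$. Define
$$\nu_j=\sum_{w\in W(z)}\lambda^{-|w|}\delta_{z_w}.$$
Its total mass $Z_j$ is finite and at least $j+1$.

For $E\subset J_a$, the map $w\mapsto aw$ is a bijection from $\{w\in W(z):z_w\in f(E)\}$ onto the set of nonempty $w'\in W(z)$ with $z_{w'}\in E$. Hence
$$\nu_j(E)=\delta_z(E)+\lambda^{-1}\nu_j(f(E)). \tag{4}$$

If $w\in W(z)$ and $|w|\ge k\ge M$, then $z_w$ lies in one of the intervals in property 2. So the $\nu_j$-mass outside those intervals is at most $\sum_{i<k}(n/\lambda)^i$, independently of $j$.

By Tychonoff's theorem, the sequence $\nu_j/Z_j$ has a cluster point $m_s$ in the space of functions from subsets of $I$ to $[0,1]$. It is a finitely additive probability. Since $Z_j\to\infty$, equation (4) and the last estimate give properties 1 and 2.

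Let $u\in L(X_s)$. By Lemma 8(2) and property 2, there is a word $w$ containing $u$ with $m_s(J_w)>0$. If $u$ starts at position $i$ in $w$, then $f^i(J_w)\subset J_u$. Therefore $m_s(J_u)\ge\lambda^i m_s(J_w)>0$. ∎

*Proof of Theorem 2.*

**Step 1: aperiodic orbits.** Suppose that $\theta_f(x)$ is aperiodic. The points of the orbit of $x$ are distinct, so some iterate of $x$ is regular. The long factors of its coding have a common type $s$. By Lemma 8(2),
$$\text{every tail of }\theta_f(x)\text{ contains every word of }L(X_s). \tag{5}$$
The last assertion of Lemma 7 then shows that $X_s$ is infinite. In particular, at least one $X_s$ is infinite.

**Step 2: the model.** Let $m$ be the average of the $m_s$ over all $s$ for which $X_s$ is infinite. It satisfies Lemma 10(1), and $m(D\cap I)=0$ by Lemma 10(2). Define
$$h(x)=m(\{y:y<x\})+\tfrac12m(\{x\}).$$
For $x<x'$,
$$h(x')-h(x)=m((x,x'))+\tfrac12m(\{x\})+\tfrac12m(\{x'\}).$$
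Let $\sigma_i=\pm1$ be the orientation of the $i$-th branch of $f$. By Lemma 10(1), there is an affine map $g_i$ of slope $\sigma_i\lambda$ such that
$$h\circ f=g_i\circ h\quad\text{on }J_i. \tag{6}$$

For a nonempty open interval $J=(c,c')\subset I$, put
$$\widehat J=\big(m(\{y:y\le c\}),\ m(\{y:y<c'\})\big).$$
This is an open interval of length $m(J)$, empty if $m(J)=0$. The operation $J\mapsto\widehat J$ preserves inclusion, disjointness and order. For any $x\in J$, the two numbers defining $\widehat J$ are
$$h(x)-m((c,x))-\tfrac12m(\{x\})\quad\text{and}\quad h(x)+m((x,c'))+\tfrac12m(\{x\}).$$
So (6) and Lemma 10(1) give
$$g_i(\widehat J)=\widehat{f(J)}\subset[0,1]\qquad\text{whenever }J\subset J_i. \tag{7}$$

Put $a_0=0$, $a_i=m(J_1)+\dots+m(J_i)$ and $D'=\{a_0,\dots,a_n\}$. Then $a_n=1$, $\widehat J_i=(a_{i-1},a_i)$ and $h(J_i)\subset[a_{i-1},a_i]$.

Define $g=g_i$ on each nonempty $\widehat J_i$, and give this branch the label $i$. Attach each point of $D'$ to an adjacent nonempty interval, and extend that branch by continuity. By (7), $g$ is a $\lambda$-affine self-map of $[0,1]$ with the required order and orientations.

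**Step 3: proof of (a).** Let $\theta=\theta_f(x)$ be aperiodic. By Step 1 we may assume that $x$ is regular and that (5) holds with $X_s$ infinite. Put $y_j=h(f^j(x))$. By (6), $y_{j+1}=g_{\theta_j}(y_j)$. If $y_j\notin D'$, then $y_j\in\widehat J_{\theta_j}$ and $y_{j+1}=g(y_j)$. So it suffices to show that $y_j\in D'$ for only finitely many $j$.

Suppose not. After a visit to $D'$ at time $j$, the sequence up to its next visit is determined by the pair $(y_j,\theta_j)$. There are finitely many such pairs, so $(y_j)$ takes only finitely many values.

On the other hand, by (5) the orbit of $x$ visits every $J_u$ with $u\in L_k(X_s)$. These disjoint intervals have positive mass by Lemma 10(3). A level set of $h$ meets at most two of them, since otherwise it would contain points on both sides of one. So $(y_j)$ takes at least $\frac12\#L_k(X_s)$ values. This number tends to infinity with $k$, a contradiction.

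**Step 4: proof of (b) and (c).** By (7) and induction, the $g$-coding of every point of $\widehat J_w$ begins with $w$. For $k\ge M$, Lemma 10(2) shows that the intervals $\widehat J_w$, with $|w|=k$ and $w$ of a type $s$ for which $X_s$ is infinite, cover $[0,1]$ up to a finite set.

If the $g$-orbit of $y$ avoids $D'$, the first $k$ letters of the coding are constant near $y$. They therefore form one of these words $w$. So the long prefixes of $\theta_g(y)$ have a common type $s$ with $X_s$ infinite. By Lemma 8(2), $\theta_g(y)$ contains all of $L(X_s)$, and hence it is aperiodic. This proves (b).

If $f$ is injective, the intervals $f(J_i)$ are disjoint. By (7), so are the intervals $g(\widehat J_i)$. This proves (c). ∎

For $\lambda<1$ one can also obtain a model on $[0,1)$, as in [P1]: extend the two outer branches of $g$ affinely to $[-1,2)$ and rescale.

## 5. Sharpness

*Proof of Theorem 3.* By Theorem 2(a), it suffices to construct an ITM with the stated property. Put
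$$\ell=\lfloor k/3\rfloor\ge q,\qquad b=\ell+q,\qquad d_e=\ell+e\quad(0\le e<q),$$
so that $1\le d_e<b$. Fix an irrational $\alpha\in(0,1)$. Define $R:[0,q)\to[0,q)$ by
$$R(x)=x+1\quad(x<q-1),\qquad R(q-1+t)=t+\alpha \bmod 1\quad(0\le t<1).$$
On $I=[0,qb^{q+1})$ define
$$T(x)=\begin{cases}R(x)+q\,d_e(1+b+\dots+b^q),&x\in[e,e+1),\quad 0\le e<q,\\ x-qb^j,&x\in P_j:=[qb^j,qb^{j+1}),\quad 0\le j\le q.\end{cases}$$
The interval $[q-1,q)$ is split in two at the discontinuity of $R$. Thus $T$ is an ITM with $2q+2\le n$ branches.

Outside $[0,q)$, the map $T$ lowers the leading base-$b$ digit of $\lfloor x/q\rfloor$ by one. So a point $x\in[e,e+1)$ first returns to $[0,q)$ at $R(x)$, and in between its orbit has the coding
$$P_q^{d_e}P_{q-1}^{d_e}\cdots P_0^{d_e}.$$

Let $\theta$ be the coding of $0$. The two letters belonging to $[q-1,q)$, read in their order of appearance, code the rotation by $\alpha$. So $\theta$ is aperiodic.

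The orbit visits each $[e,e+1)$ infinitely often. Hence, for all $0\le j<q$, $0\le e<q$ and $1\le i\le\ell$, every tail of $\theta$ contains $P_{j+1}^{\,i}P_j^{d_e}$ followed by a letter other than $P_j$. This word has length at most $2\ell+q\le k$. Extend it to the right to a factor of length $k$. The first two runs of that factor determine $(j,e,i)$, so we obtain $q^2\ell$ distinct factors. ∎

**Monotonicity cannot be dropped.** Every binary word is a coding of some $2$-PC. Given signs $s_j=\pm1$ for $j\ge0$, put $x_j=s_j4^{-j-1}$, and set $f(x_j)=x_{j+1}$ and $f(0)=0$. For $i<j$,
$$|x_i-x_j|\ge\tfrac34|x_i|,\qquad |x_{i+1}-x_{j+1}|\le\tfrac5{16}|x_i|.$$
So $f$ is $\frac5{12}$-Lipschitz on the compact set $\{0,x_0,x_1,\dots\}$. Extend it affinely across the gaps and by constants outside the convex hull. The result is a $2$-PC of $[-1,0)\cup[0,1)$ for which $x_0$ has coding $(s_j)$.

If the branches have only finitely many turning points, one can subdivide at those points. Theorem 1(a) then holds with $n$ equal to the number of intervals of monotonicity.

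## 6. Proof of Corollary 4

We use the following theorem of Adamczewski and Bugeaud. It is [AB, Theorem 5], combined with the pigeonhole argument in the proof of [AB, Theorem 1].

> If $b\ge2$ is an integer and $(t_j)$ is a bounded sequence of integers with $O(k)$ factors of length $k$, then $\sum_jt_jb^{-j}$ is rational or transcendental.

Suppose that $f$ has an aperiodic coding. By Step 1 in Section 4, some minimal set $X\subset Y$ is infinite. As in Lemma 9, for every $j$ there is $w\in L_j(X)$ such that $B_w$ contains a point of $D$. By the pigeonhole principle and König's lemma, there are $c\in D$ and letters $a_1,a_2,\dots$ such that
$$a_j\cdots a_1\in L(X)\quad\text{and}\quad c\in B_{a_j\cdots a_1}\qquad\text{for all }j.$$
The corresponding preimages of $z_0=c$ satisfy $z_j\in J_{a_j}$ and $z_{j-1}=\sigma_{a_j}z_j/b+\beta_{a_j}$. Hence
$$c=\sum_{j\ge1}\sigma_{a_1}\cdots\sigma_{a_{j-1}}\,\beta_{a_j}\,b^{-(j-1)}.$$

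A block of $k$ consecutive coefficients is determined by one sign and one word of $L_k(X)$. Since $L_k(X)\subset\mathcal K_k$, inequality (3) shows that there are at most $8n^2k$ such blocks. After clearing denominators, the quoted theorem shows that the algebraic number $c$ is rational.

The points $z_j=\sigma_{a_j}b(z_{j-1}-\beta_{a_j})$ then have a common denominator and lie in the bounded interval $I$. So $z_i=z_j$ for some $i<j$. Applying $f^i$ gives $c=z_{j-i}\in J_{a_{j-i}}$, which contradicts $c\in D$. ∎

## References

- [AB] B. Adamczewski, Y. Bugeaud, *On the complexity of algebraic numbers I. Expansions in integer bases*, Ann. of Math. 165 (2007), 547–565.
- [BH] J. Buzzi, P. Hubert, *Piecewise monotone maps without periodic points: rigidity, measures and complexity*, Ergodic Theory Dynam. Systems 24 (2004).
- [BK] M. Boshernitzan, I. Kornfeld, *Interval translation mappings*, Ergodic Theory Dynam. Systems 15 (1995).
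- [BT] H. Bruin, S. Troubetzkoy, *The Gauss map on a class of interval translation mappings*, Israel J. Math. 137 (2003); arXiv:math/0211351.
- [CCG] A. Calderón, E. Catsigeras, P. Guiraud, *A spectral decomposition of the attractor of piecewise contracting maps of the interval*, arXiv:1903.08591.
- [CGM] E. Catsigeras, P. Guiraud, A. Meyroneinc, *Complexity of injective piecewise contracting interval maps*, arXiv:1702.03599.
- [H] F. Hofbauer, *On intrinsic ergodicity of piecewise monotonic transformations with positive entropy*, Israel J. Math. 34 (1979).
- [LN] M. Laurent, A. Nogueira, *Rotation number of interval contracted rotations*, arXiv:1704.05130.
- [LNSV] P.-H. Leemann, T. Nagnibeda, A. Skripchenko, G. Veprev, *Limits of Rauzy graphs of languages with subexponential complexity*, arXiv:2402.15877.
- [MT] J. Milnor, W. Thurston, *On iterated maps of the interval*, Lecture Notes in Math. 1342, Springer, 1988, 465–563.
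- [Pa] W. Parry, *Symbolic dynamics and transformations of the unit interval*, Trans. Amer. Math. Soc. 122 (1966).
- [P1] B. Pires, *Symbolic dynamics of piecewise contractions*, arXiv:1803.01226. The two main results are Theorems 2.1 and 2.2 there.
- [P2] B. Pires, *Piecewise contractions and b-adic expansions*, arXiv:1906.03382.
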